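# Non-autonomous evolutionary inclusions beyond Lipschitz coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $(M(t)u)'+N(t)u+Au\ni f$, where $A$ is maximal monotone and $M(t)\ge0$ may be degenerate. The existing theory requires $M$ to be Lipschitz. We prove well-posedness and causality for arbitrary $A$ under a bounded variation condition that allows jumps and singular continuous parts. For linear $A$ we also prove that an Osgood modulus of continuity suffices. This condition is optimal: for every concave non-Osgood modulus, uniqueness fails for a $4\times4$ hyperbolic system with $M$ uniformly positive and nondecreasing in time.

## 1. Known and new results

Let $H$ be a real Hilbert space; in a complex space, use the real part of the inner product. For $\rho>0$ let $L^2_\rho=L^2(\mathbb R,e^{-2\rho t}dt;H)$, and let $\partial$ be the derivative on it, with domain $H^1_\rho$. Write $\partial^{-1}=\int_{-\infty}^t$, $\tau_su=u(\cdot+s)$ and $\operatorname{Re}T=(T+T^*)/2$. We consider
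$$(Mu)'+Nu+Au\ni f.\tag{1}$$
Here $A\subseteq H\times H$ is maximal monotone with $(0,0)\in A$. The functions $M,N:\mathbb R\to L(H)$ are bounded and strongly measurable, and $M(t)=M(t)^*\ge0$. Put $|x|_t=\langle M(t)x,x\rangle^{1/2}$. The relation $\partial M+N+A$ consists of the pairs $(u,f)\in L^2_\rho\times L^2_\rho$ with $Mu\in H^1_\rho$ that satisfy (1) almost everywhere.

### Previous results

Trostorff and Wehowski [1] assume that $M$ is Lipschitz and strongly differentiable almost everywhere, and that:

**(K)** $\ker M(t)$ is independent of $t$, $M(t)\ge c_0>0$ on its orthogonal complement, and $\operatorname{Re}N(t)\ge c_1>0$ on the kernel.

They prove that, for large $\rho$, the closure of $\partial M+N+A$ has an everywhere defined, Lipschitz, causal inverse that is independent of $\rho$.

The strongest extension I know is due to Trostorff, following the linear theory in [3, 4]. It removes (K) and allows operators that are nonlocal in time.

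**Theorem 0** ([2, Theorem 3.1]). *Let $\mathcal M,\mathcal M',\mathcal N\in L(L^2_\rho)$ satisfy $\mathcal M\partial\subseteq\partial\mathcal M-\mathcal M'$. Suppose that $\langle(\partial\mathcal M+\mathcal N)\phi,\phi\rangle_\rho\ge c\|\phi\|_\rho^2$ for some $c>0$ and all $\phi\in C_c^\infty(\mathbb R;H)$. Let $\mathcal A$ be maximal monotone in $L^2_\rho$ and translation invariant. Then $\overline{\partial\mathcal M+\mathcal N+\mathcal A}$ has an everywhere defined inverse with Lipschitz constant at most $1/c$.*

For multiplication operators, the commutator hypothesis still means that $M$ is Lipschitz.

There is related work on nondegenerate problems. Norms of bounded variation are classical for linear equations [5]. Nonlinear equations with variable norms go back to [6], and measure-driven inclusions are studied in [7]. Log-Lipschitz hyperbolic systems are well posed with a loss of derivatives [8]. I know of no earlier result that covers an arbitrary maximal monotone $A$ together with a degenerate, non-Lipschitz $M$.

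### Coefficients of bounded variation

**Hypothesis (H).** There are constants $c,L,h_0,\rho_0>0$ and $\kappa\ge0$, a locally finite set $Z\subset\mathbb R$, and a positive Borel measure $\sigma$ with $\sigma(s,t]\le2\rho_0(t-s)+2\kappa$ for all $s<t$. For every interval $I=(s,t]$ with $|I|\le h_0$,
$$M(t)-e^{-\sigma(I)}M(s)+2\operatorname{Re}\int_IN\ \ge\ 2c|I|,\tag{H1}$$
$$e^{-\sigma(I)}M(t)\le M(s)+L|I|\qquad\text{if }I\cap Z=\emptyset.\tag{H2}$$

Suppose that $M$ is Lipschitz and $\rho_0M+\frac12M'+\operatorname{Re}N\ge c'>0$. Integration gives (H) with $\sigma=2\rho_0\,dt$, $Z=\emptyset$ and any $c<c'$. So (H) includes the Lipschitz theory with varying kernels. It also allows the kernel to jump: take $\operatorname{Re}N\ge c$ and $M$ nondecreasing and piecewise constant, with jumps in $Z$.

Under (H) the closure of the sum can fail to be surjective (Example 8). As in nonlinear semigroup theory [9], we therefore construct solutions by the implicit Euler scheme. For a grid $t_k=\theta+kh$, put $I_k=(t_{k-1},t_k]$ and $M_k=M(t_k)$. For $f\in L^2_{\rm loc}$ vanishing near $-\infty$, solve
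$$M_ku_k-M_{k-1}u_{k-1}+\Big(\int_{I_k}N\Big)u_k+hAu_k\ni\int_{I_k}f,\qquad u_k=0\text{ for }k\ll0.\tag{E}$$
We identify $(u_k)$ with the step function equal to $u_k$ on $I_k$.

**Theorem A.** *Assume (H).*

*(i) For small $h$ the scheme (E) is uniquely solvable. As $h\to0$, its solutions converge in $L^2_{\rm loc}$, uniformly in $\theta$, to a limit $Sf$. For every $\rho\ge\rho_0$, $S$ extends to $L^2_\rho$, and*
$$\|1_{(-\infty,T)}(Sf-Sg)\|_\rho\le\frac{e^\kappa}{c}\,\|1_{(-\infty,T)}(f-g)\|_\rho\qquad(T\le\infty).$$
*Thus $S$ is Lipschitz and causal. The extensions are independent of $\rho$.*

*(ii) If $\rho\ge\rho_0$ and $(u,f)\in\overline{\partial M+N+A}$, then $u=Sf$.*

*(iii) Suppose that $Z=\emptyset$ and that $\sigma$ has no atoms. Suppose also that $M(t)x-M(s)x=\int_s^tM'(r)x\,dr$, where $M':\mathbb R\to L(H)$ is strongly measurable and*
$$|M'(t)x|\le L|x|+m(t)|x|_t,\qquad\sup_t\int_t^{t+1}m^2<\infty .$$
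*Then $S=\big(\overline{\partial M+N+A}\big)^{-1}$ for all $\rho>2\rho_0$.*

*(iv) Let $A$ be linear, and let $f\in L^2_{\rm loc}$ vanish near $-\infty$. Then $Sf$ is the only $u\in L^2_{\rm loc}$ that vanishes near $-\infty$ and is a weak solution, meaning*
$$\big(\partial^{-1}u,\ \partial^{-1}(f-Nu)-Mu\big)\in A\quad\text{a.e.}\tag{W}$$

**Corollary.** *Assume (K), and let $M$ be right-continuous with $\sup_t\operatorname{Var}_{[t,t+1]}M<\infty$ in operator norm. Then (H) holds. If $M$ is the strong integral of $M'$ and $\|M'\|\le m$ with $\sup_t\int_t^{t+1}m^2<\infty$, then the conclusion of the main theorem of [1] holds unchanged.*

### The Osgood threshold

**Theorem B.** *Let $\mathcal A$ be a linear, translation invariant, maximal monotone relation in $L^2_\rho$. Let $\mathcal M,\mathcal N\in L(L^2_\rho)$ satisfy, for some $c>0$,*
$$\langle\mathcal M\phi,\partial^*\phi\rangle_\rho+\langle\mathcal N\phi,\phi\rangle_\rho\ge c\|\phi\|_\rho^2\qquad(\phi\in C_c^\infty(\mathbb R;H)).\tag{2}$$
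*Suppose that $\|\tau_s\mathcal M\tau_{-s}-\mathcal M\|\le\mu(s)$ for $0<s\le1$, where $\mu>0$ is nondecreasing and*
$$\int_0^1\frac{ds}{\mu(s)}=\infty .$$
*Let $\mathcal T$ be the set of pairs $(u,f)\in L^2_\rho\times L^2_\rho$ satisfying (W) with $\mathcal M,\mathcal N,\mathcal A$. Then $\mathcal T-c$ is maximal monotone. In particular, every $f$ has exactly one weak solution $u$, and $\|u\|_\rho\le\|f\|_\rho/c$.*

*In the pointwise setting (1), the same holds for all weights $\nu\ge\rho$, and $\mathcal T^{-1}$ is causal and independent of $\nu$.*

Theorem 0 corresponds to $\mu(s)=Cs$. Theorem B allows $\mu(s)=Cs\log(e/s)$, with degeneracy and without loss of derivatives. By [10, Corollaire 2.7], $\mathcal T+\mathcal G$ also has an everywhere defined Lipschitz inverse for every maximal monotone $\mathcal G$ with domain $L^2_\rho$.

**Theorem C.** *Let $\mu:[0,\infty)\to[0,\infty)$ be bounded, continuous, concave and zero only at $0$, with $\int_0^1ds/\mu(s)<\infty$. On $H=L^2(\mathbb R;\mathbb R^4)$ there are selfadjoint multiplication operators $M(t)$, nondecreasing in $t$, with*
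$$\tfrac12\le M(t)\le\tfrac32,\qquad\|M(t)-M(s)\|\le\mu(|t-s|),$$
*such that $\partial_t(Mu)+\partial_xu=0$ has a nonzero weak solution. This solution vanishes for $t\le0$ and lies in $L^2_\rho$ for all $\rho>0$.*

In this example $A=\partial_x$ is skew-selfadjoint and $N=0$. Since $M\geq\frac12$ is nondecreasing, both (H1) and (2) hold. So the Osgood condition in Theorem B is optimal. Taking $\mu(s)=\min\{s^{1/p},1\}$ shows that Theorem A(iv) fails if bounded variation is replaced by bounded $p$-variation, for any $p>1$.

I do not know whether the Osgood condition suffices for arbitrary nonlinear $A$. Theorem A does not treat nonlocal $\mathcal M$.

**Sources of ideas.** Solving $Mu'+\delta u+Au\ni g$ first and then perturbing is the strategy of [1, 2]. The variation bound in Proposition 4 adapts an estimate familiar from operators whose domain has interior points [10]. Mollifying coefficients at a frequency-dependent scale goes back to [11]. The Osgood condition is also the threshold for backward parabolic uniqueness [12]. Hyperbolic non-uniqueness with oscillating coefficients is classical [13]; in Theorem C the coefficient is monotone.

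## 2. Stability of the scheme

Assume (H). Enlarge $L$ so that $L\ge2\sup\|N\|$, and put $\delta=L+c$. Add to $Z$ the atoms of $\sigma$ of mass at least $1/4$. For $I=(s,t]$ with $|I|\le h_0$, (H1) and (H2) give
$$M(s)\le e^{\sigma(I)}(M(t)+L|I|),\qquad M(t)\le e^{\sigma(I)}(M(s)+L|I|),\tag{3}$$
the second only if $I\cap Z=\emptyset$. In that case $M(s),M(t)\le C(M(r)+|I|)$ for all $r\in[s,t]$, and hence
$$\pm(M(t)-M(s))\le C\big(\sigma(I)M(r)+|I|\big).\tag{4}$$
By averaging in $r$, we may replace $\sigma(I)M(r)$ by $\int_IM\,d\sigma$. It follows from (4) that $M$ is right-continuous in norm and has left limits. We often use that, for selfadjoint operators, $\pm T\le P$ implies $\langle Tx,y\rangle^2\le\langle Px,x\rangle\langle Py,y\rangle$.

Fix a bounded interval $(a,b)$. Constants may depend on it, but not on the grid $\pi=(h,\theta)$. Limits are taken as $h\to0$ with arbitrary $\theta$. Number the cells contained in $(a,b)$ as $I_1,\dots,I_n$, and set grid functions equal to zero outside them.

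Call a cell *regular* if it misses $Z$. By compactness, for small $h$ every regular cell has $\sigma(I_k)\le1/3$. Define
$$R_k^1=\int_{I_k}N,\qquad R_k^0=\begin{cases}\delta h-(M_k-M_{k-1})&\text{if $I_k$ is regular},\\R^1_k&\text{otherwise},\end{cases}$$
and $R_k^\alpha=(1-\alpha)R_k^0+\alpha R_k^1$ for $0\le\alpha\le1$. Consider
$$M_ku_k-M_{k-1}u_{k-1}+R_k^\alpha u_k+hw_k=F_k,\qquad(u_k,w_k)\in A,\quad u_0=0.\tag{5}$$
We use the norm
$$\|e\|_*^2=\int_a^b|e|^2dt+\sup_{a<r<b}|e(r)|_r^2 .$$

**Lemma 1.** *For small $h$, (5) is uniquely solvable. If $e=u-\tilde u$ is the difference of two solutions, then, uniformly in $\alpha$,*
$$\|e\|_*^2+h\sum_k\langle w_k-\tilde w_k,e_k\rangle\le C\max_{0\le j\le n}\sum_{k\le j}\langle F_k-\tilde F_k,e_k\rangle.\tag{6}$$

*Proof.* With $\lambda_k=e^{2\sigma(I_k)}$ we claim that
$$M_k-\lambda_k^{-1}M_{k-1}+2\operatorname{Re}R_k^\alpha\ge2ch .$$
For $R^1_k$ this follows from (H1), even with $\lambda_k=e^{\sigma(I_k)}$. For $R_k^0$ on a regular cell, put $q=e^{\sigma(I_k)}\in[1,e^{1/3}]$. By (3), the left side is at least
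$$(2-q^{-2}-q)M_{k-1}+(2\delta-qL)h\ge2ch,$$
because $2-q^{-2}-q=q^{-2}(q-1)(1+q-q^2)\ge0$. Convexity in $\alpha$ proves the claim.

In particular $\operatorname{Re}(M_k+R_k^\alpha)\ge\frac12M_k+ch$. So each step is uniquely solvable, by Minty's theorem and [10, Lemme 2.4].

Test the difference of the equations with $2e_k$, and use
$$2\langle M_{k-1}e_{k-1},e_k\rangle\le\lambda_k|e_{k-1}|_{t_{k-1}}^2+\lambda_k^{-1}|e_k|_{t_{k-1}}^2 .$$
Whatever the initial values, this gives
$$|e_k|_{t_k}^2+2ch|e_k|^2+2h\langle w_k-\tilde w_k,e_k\rangle\le\lambda_k|e_{k-1}|_{t_{k-1}}^2+2\langle F_k-\tilde F_k,e_k\rangle.\tag{7}$$
Sum over $k$ and apply the discrete Gronwall lemma, noting that $\prod\lambda_k\le C$. Finally, (3) gives $|e_k|_r^2\le C(|e_k|_{t_k}^2+h|e_k|^2)$ for $r\in[t_{k-1},t_k]$. ∎

By a step function we mean a finite sum of functions $1_{(s,t]}x$. Let $V$ be the Hilbert space completion of the step functions on $(a,b)$ in the norm
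$$\|e\|_V^2=\int_a^b|e|^2dt+\int_{(a,b)}|e(r)|_r^2\,d\sigma(r)\le C\|e\|_*^2 .$$
A functional $F\in V'$ defines data by $\langle F_k,x\rangle=F(1_{I_k}x)$. Write $S_\pi^\alpha F$ for the resulting solution of (5). By (6), the maps $S_\pi^\alpha:V'\to V$ are Lipschitz, uniformly in $\pi$ and $\alpha$.

## 3. Convergence for $\alpha=0$

On a regular cell, the scheme with $\alpha=0$ reads
$$M_{k-1}(u_k-u_{k-1})+\delta hu_k+hw_k=F_k.\tag{8}$$

We need an integration by parts. Let $(z,z')\cap Z=\emptyset$ and $\gamma(t)=e^{-\sigma(z,t]}$. If $v\in H^1(z,z';H)$ and $v(z)=0$, then
$$2\int_z^{z'}\gamma\,\langle Mv',v\rangle\ge-L\int_z^{z'}\gamma\,|v|^2.\tag{9}$$
To see this, put $E(t)=\gamma(t)|v(t)|_t^2$. By (H2),
$$2\gamma(t)\langle M(t)(v(t+\eta)-v(t)),v(t+\eta)\rangle\ge E(t+\eta)-E(t)-L\eta\gamma(t)|v(t+\eta)|^2 .$$
Integrate over $(z,z'-\eta)$, divide by $\eta$, and let $\eta\to0$. Since $E\ge0$ and $E(z+)=0$, we obtain (9).

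**Lemma 2 (smooth data).** *Let $(z,z')\subseteq(a,b)$ miss $Z$, and let $(x,y)\in A$. Let $\phi$ be Lipschitz and equal to $\delta x+y$ near $z$. Solve (8) on the cells in $(z,z')$, starting from $x$, with $F_k=h\phi(t_k)$. The solutions converge uniformly on these cells to some $u\in H^1(z,z';H)$ with $Mu'+\delta u+Au\ni\phi$ a.e.*

*Proof.* Put $p_k=(u_k-u_{k-1})/h$. In the first steps $u_k=x$, $w_k=y$ and $p_k=0$. Subtract consecutive equations, test with $p_k$, and use the monotonicity of $A$. Since $e^{-\sigma(I_{k-1})}M_{k-2}\le M_{k-1}+Lh$, Young's inequality gives
$$|p_k|_{t_{k-1}}^2+ch|p_k|^2\le e^{\sigma(I_{k-1})}|p_{k-1}|_{t_{k-2}}^2+\frac1c\int_{I_k}|\phi'|^2.\tag{10}$$

Let $u_\pi,w_\pi$ be the step functions and $\hat u_\pi$ the piecewise affine interpolant. In this proof, extend all three to $(z,z')$ by their end values. By (10) and (8), $\hat u_\pi$ is bounded in $H^1$, $w_\pi$ is bounded in $L^2$, and $\|u_\pi-\hat u_\pi\|_\infty\le C\sqrt h$. As $M$ is continuous outside a countable set,
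$$M\hat u_\pi'+\delta\hat u_\pi+w_\pi-\phi\to0\quad\text{in }L^1 .$$

For two grids put $v=\hat u_\pi-\hat u_{\pi'}$. Testing with $\gamma v$ and using monotonicity gives $\int\gamma(\langle Mv',v\rangle+\delta|v|^2)\le o(1)$. By (9), $v\to0$ in $L^2$, and the $H^1$ bound makes the convergence uniform. The limit solves the inclusion because the pointwise extension of $A$ to $L^2$ is maximal monotone, hence strongly-weakly closed. ∎

**Lemma 3 (one impulse).** *Fix $z\in(a,b)$ and $\xi\in H$, and let $I_k$ be the cell containing $z$. Suppose that $u_{k-1}\to u_-$ in $H$, and that $u_k$ solves step $k$ of (5) with $\alpha=0$ and $F_k=M_k\xi$. Then $h|u_k|^2\to0$, and $u_k$ is Cauchy for the seminorm $|\cdot|_z$.*

*Proof.* The step reads $E_\pi u_k+hw_k=\psi_\pi$, where $E_\pi=M_k+R_k^0$ and $\psi_\pi=M_{k-1}u_{k-1}+M_k\xi$. Put $\|x\|_\pi^2=|x|_z^2+h|x|^2$. By (3) and the proof of Lemma 1,
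$$\langle E_\pi x,x\rangle\ge C^{-1}\|x\|_\pi^2,\qquad|x|_{t_{k-1}}+|x|_{t_k}\le C\|x\|_\pi .$$

Let $E=M(z)$ if $z\in Z$ and $E=M(z-)$ otherwise, and let $\psi=M(z-)u_-+M(z)\xi$. Let $H_z$ be the Hilbert space obtained from $(H,|\cdot|_z)$ by factoring out null vectors and completing. By (3), $E$ defines an equivalent inner product on $H_z$, and $\psi$ defines a continuous functional on it.

Apply (4) on each side of $z$. Both $\pm(M_k-M(z))$ and $\pm(M_{k-1}-M(z-))$ are bounded by $o(1)M(z)+Ch$. Hence, for fixed $x\in H$,
$$\langle\psi_\pi-E_\pi x,e\rangle=\langle\psi-Ex,e\rangle+o(1)\|e\|_\pi\quad\text{uniformly in }e .$$

Testing the step with $u_k$ now gives $\|u_k\|_\pi\le C$. Along a subsequence, $u_k\rightharpoonup\bar u$ in $H_z$. The limit lies in $K$, the closed convex hull of $D(A)$ in $H_z$. For $(x,y)\in A$,
$$\langle E_\pi u_k-\psi_\pi,u_k-x\rangle\le-h\langle y,u_k-x\rangle\to0 .$$
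The left side is affine in $x$, so its upper limit is at most $0$ for all $x\in\operatorname{conv}D(A)$. For such $x$ we obtain
$$C^{-1}\limsup\|u_k-x\|_\pi^2\le\langle\psi-Ex,\bar u-x\rangle.\tag{11}$$

The right side is therefore nonnegative for all $x\in K$. This is Minty's form of the variational inequality characterizing the unique minimizer of $\frac12\langle Ex,x\rangle-\langle\psi,x\rangle$ on $K$. So $\bar u$ does not depend on the subsequence. Letting $x\to\bar u$ in (11) gives $u_k\to\bar u$ in $H_z$ and $h|u_k|^2\to0$. ∎

**Proposition 4.** *For every $F\in V'$, $S_\pi^0F$ converges in $V$.*

*Proof.* We first consider data of the form
$$F_k=\int_{I_k}g\,dt+M_k\big(G(t_k)-G(t_{k-1})\big),\qquad g\in L^2(a,b;H).\tag{12}$$

**Step 1: $G$ is right-continuous and piecewise constant, with finitely many jumps.** Let $z_1<\dots<z_J$ be these jumps together with the points of $Z\cap(a,b)$, and put $z_0=a$, $z_{J+1}=b$. Given $\varepsilon>0$, we construct a comparison solution $\tilde u$ inductively, starting with $x_0=0$.

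On the cells in $(z_j,z_{j+1})$, apply Lemma 2 with initial value $x_j\in D(A)$ and with $\phi$ within $\varepsilon$ of $g$ in $L^2(z_j,z_{j+1})$. If $j<J$, make one step with data $M_k(G(t_k)-G(t_{k-1}))$ on the cell $I_k$ containing $z_{j+1}$. Since $\tilde u_k\in D(A)$, Lemma 3 and (3) provide $x_{j+1}\in D(A)$, independent of the grid, with
$$\limsup|\tilde u_k-x_{j+1}|_{t_k}\le\varepsilon .$$
Restart from $x_{j+1}$.

The function $\tilde u$ solves (5) with data $\tilde F$, in which each restart contributes $M_k(x_{j+1}-\tilde u_k)$ to $\tilde F_{k+1}$. By (3), $|e_{k+1}|_{t_k}\le C\|e\|_*$ for every grid function $e$. Therefore
$$\sum_k|\langle F_k-\tilde F_k,e_k\rangle|\le(C\varepsilon+o(1))\|e\|_*,$$
where $C$ depends on $J$ but not on $\varepsilon$. By (6), $\limsup\|u-\tilde u\|_*\le C\varepsilon$.

Moreover, $\tilde u$ is Cauchy in $V$. It converges uniformly on the cells between the $z_j$. Its value at $z_j$ is Cauchy for $|\cdot|_{z_j}$. On the rest of the cell containing $z_j$, its $V$-norm tends to zero, because $h|\tilde u_k|^2\to0$ and $\sigma(I_k\setminus\{z_j\})\to0$. Since $\varepsilon$ is arbitrary, $u$ is Cauchy in $V$.

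**Step 2: $G$ is right-continuous, of bounded variation, and takes values in the span of finitely many vectors of $D(A)$.** The key is the estimate
$$\sum_k|\langle M_ku_k-M_{k-1}u_{k-1},x\rangle|\le C_x\qquad(x\in D(A)),\tag{13}$$
where $C_x$ depends on the data only through bounds for $\|g\|_{L^2}$ and $\operatorname{Var}G$.

Comparing with the zero solution in (6) bounds $\|u\|_*$ and $h\sum\langle w_k,u_k\rangle$. For $(x,y)\in A$, monotonicity gives
$$\langle w_k,x\rangle\le\langle w_k,u_k\rangle+|y|\,|u_k-x| .$$
The right side is nonnegative, so $h\sum\langle w_k,x\rangle_+\le C_x$. By (12), (4) and the Cauchy–Schwarz inequality, also $\sum|\langle F_k-R_k^0u_k,x\rangle|\le C_x$. Equation (5) now bounds the sum of the negative parts of the increments of $\langle M_ku_k,x\rangle$. This sequence is bounded, so (13) follows.

Sampling $G$ gives functions $G^j$ as in Step 1, with values in the same span, $\operatorname{Var}G^j\le\operatorname{Var}G$, and $G^j\to G$ uniformly on $[a,b)$. Let $u^j$ be the corresponding solutions. Expand $G-G^j$ in a fixed basis of this span chosen from $D(A)$. Sum by parts on the right side of (6), and apply (13) to $u$ and $u^j$. This gives
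$$\|u-u^j\|_*^2\le C\|G-G^j\|_\infty$$
uniformly in the grid and in $j$. By Step 1, $u$ is Cauchy in $V$.

**Step 3: general $F$.** Let $g$ be a step function with values in $\operatorname{span}D(A)$, and first let $F=(g,\cdot)_V$. Then
$$F_k=\int_{I_k}g\,dt+\int_{I_k}Mg\,d\sigma .$$
Compare this with (12) for $G(t)=\int_{(a,t]}g\,d\sigma$. The difference, paired with a grid function $e$, is bounded by
$$\sum_k\int_{I_k}|\langle(M(r)-M_k)g(r),e_k\rangle|\,d\sigma(r).$$
The integrand is always at most $C\|e\|_*$. By (4), it is at most $C(\sigma(r,r+h]+h)^{1/2}\|e\|_*$ once $(r,r+h]$ misses $Z$. By dominated convergence the sum is $o(1)\|e\|_*$. So $S_\pi^0F$ converges, by Step 2 and (6).

Let $V_0\subseteq V$ be the closure of these step functions $g$. All solutions of (5) lie in $V_0$, so (6) gives
$$\|S_\pi^0F-S_\pi^0\tilde F\|_V\le C\|F-\tilde F\|_{V_0'}.$$
By the Riesz theorem, the functionals $(g,\cdot)_V$ are dense in $V_0'$. This proves convergence for all $F$. ∎

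## 4. Proof of Theorem A

**Proposition 5.** *For every $F\in V'$, $S_\pi^1F$ converges in $V$.*

*Proof.* Given step functions $g,e$, subdivide the regular cells into intervals $J=(s,t]$ on which both are constant. Put
$$(B_\pi g)(e)=\sum_J\Big\langle\Big(M(t)-M(s)+\int_J(N-\delta)\Big)g_J,\,e_J\Big\rangle .$$
This does not depend on the subdivision. By the averaged form of (4), the operators $B_\pi:V\to V'$ are uniformly bounded.

The same estimate gives $\|(B_\pi-B_{\pi'})g\|_{V'}\le C\|1_Dg\|_V$, where $D$ is the symmetric difference of the two unions of regular cells. Every $t\in D$ satisfies
$$0<\operatorname{dist}(t,Z\cup\{a,b\})\le\max(h,h').$$
Hence $|D|+\sigma(D)\to0$, and $B_\pi$ converges strongly.

On grid functions, $B_\pi$ produces the data $(R_k^1-R_k^0)u_k$. So $u=S_\pi^\beta F$ satisfies
$$u=S_\pi^\alpha\big(F-(\beta-\alpha)B_\pi u\big).\tag{14}$$
There is $\varepsilon_0>0$, independent of $\pi$ and $\alpha$, such that the right side is a $\frac12$-contraction of $V$ when $|\beta-\alpha|\le\varepsilon_0$. If $S^\alpha_\pi$ converges pointwise, so do these contractions, and hence so do their fixed points. Starting from Proposition 4, we reach $\beta=1$ in finitely many steps. ∎

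**Proof of (i).** Proposition 5, applied on large intervals, gives the convergence. For $\rho\ge\rho_0$ put
$$\omega(t)=\inf_{s\le t}e^{-2\rho s-\sigma(s,t]}.$$
Then $e^{-2\kappa-2\rho t}\le\omega(t)\le e^{-2\rho t}$, and $\omega(t)e^{\sigma(s,t]}\le\omega(s)$ for $s<t$. For $\alpha=1$, (7) holds with $\lambda_k=e^{\sigma(I_k)}$. Apply Young's inequality to its last term, multiply by $\omega(t_k)$, and sum:
$$e^{-2\rho t_n}|e_n|_{t_n}^2+ch\sum_{k=1}^ne^{-2\rho t_k}|e_k|^2\le e^{2\kappa}\Big(e^{-2\rho t_0}|e_0|_{t_0}^2+\frac1{ch}\sum_{k=1}^ne^{-2\rho t_k}|F_k-\tilde F_k|^2\Big).\tag{15}$$
In the limit this is the asserted estimate for data vanishing near $-\infty$. Since $S0=0$, it extends $S$ to $L^2_\rho$. The formula $Sf=\lim_{a\to-\infty}S(1_{(a,\infty)}f)$ shows that the extension is independent of $\rho$.

**Proof of (ii).** As $S$ is continuous, it suffices to treat $(u,f)\in\partial M+N+A$. Put $w=f-(Mu)'-Nu$, and write $g^h(t)=h^{-1}\int_{t-h}^tg$. For almost every $\theta$, the samples $u(t_k)$ satisfy the recursion in (E) with right side
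$$\int_{I_k}f+h\,r_h(t_k),\qquad r_h=N^hu+w-(Nu+w)^h .$$
By the strong continuity of translations, $r_h\to0$ in $L^2_{\rm loc}$.

Let $a$ be a Lebesgue point of $|u|^2$, and take $t_0=\theta\in(a-h,a)$. Use (15) to compare the samples with the Euler solution for $1_{(a,\infty)}f$, and average over $\theta$. The data error is bounded by a constant times
$$\int_{a-h}^{T+h}|r_h|^2+\int_{a-h}^a|f|^2\to0 .$$
The step function of samples converges to $u$ in $L^2(a,T)$, in quadratic mean over $\theta$. The Euler solutions converge uniformly in $\theta$. Therefore
$$\|1_{(a,T)}\big(u-S(1_{(a,\infty)}f)\big)\|_\rho^2\le Ce^{-2\rho a}|u(a)|^2,$$
with $C$ independent of $a$ and $T$. Since $u\in L^2_\rho$, the right side tends to zero along suitable $a\to-\infty$. Thus $u=Sf$.

**Proof of (iii).** All cells are now regular. For data vanishing near $-\infty$, let $S^0$ be the limit of the scheme with $\alpha=0$. Estimate (15) holds for that scheme with $2\sigma$, $2\rho_0$, $2\kappa$ in place of $\sigma$, $\rho_0$, $\kappa$. Hence $v=S^0g-S^0\tilde g$ satisfies $\|v\|_\rho\le C\|g-\tilde g\|_\rho$ and
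$$|v(t)|_t^2\le C\int_{-\infty}^te^{4\rho_0(t-s)}|g(s)-\tilde g(s)|^2\,ds\quad\text{a.e.}$$
The same bounds hold for $S$. Since $\rho>2\rho_0$,
$$\sup_s\int_s^\infty m(t)^2e^{-(2\rho-4\rho_0)(t-s)}dt<\infty .$$
Put $\mathcal R=M'+N-\delta$. By Fubini's theorem, $\mathcal RS^0$ and $\mathcal RS$ are Lipschitz for the $L^2_\rho$ norm.

Let $f\in C_c^\infty$ and $u=Sf$, with Euler approximations $u_\pi$. For a step function $e$,
$$(B_\pi u_\pi)(e)=\int\langle\mathcal Ru_\pi,e\rangle\to\int\langle\mathcal Ru,e\rangle,$$
because $\|M'\|\le L+Cm\in L^2_{\rm loc}$. So (14) yields $u=S^0g$, where $g=f-\mathcal Ru\in L^2_\rho$.

Choose $g_j\in C_c^\infty$ with $g_j\to g$ in $L^2_\rho$, and let $u^j=S^0g_j$. By (6), the data $hg_j(t_k)$ and $\int_{I_k}g_j$ give the same limit. Lemma 2 therefore shows that
$$M(u^j)'+\delta u^j+Au^j\ni g_j .$$
Multiplying (10) by $\omega(t_{k-1})$ and summing gives $(u^j)'\in L^2_\rho$. Thus $(Mu^j)'=M(u^j)'+M'u^j\in L^2_\rho$, and
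$$(u^j,\ g_j+\mathcal Ru^j)\in\partial M+N+A .$$
These pairs converge to $(u,f)$. The density of $C_c^\infty$ and (ii) finish the proof.

**Proof of (iv).** Summing (E) and using the linearity of $A$ gives
$$\Big(\int_{-\infty}^{t_k}u_\pi,\ \int_{-\infty}^{t_k}(f-Nu_\pi)-M_ku_k\Big)\in A .$$
Pass to a subsequence converging almost everywhere. Since $A$ is closed, $Sf$ satisfies (W).

For uniqueness, first replace $N$ by $\delta$. By (3), the pair $(M,\delta)$ satisfies (H). The primitive $v$ of the difference of two weak solutions satisfies $\langle Mv',v\rangle+\delta|v|^2\le0$. Applying (9) successively between the points of $Z$ gives $v=0$.

Now let $u$ be a weak solution for the given $N$. It is also a weak solution for $(M,\delta)$ with data $f+(\delta-N)u$. So it is the limit of the Euler solutions $U_\pi$ of that problem. These solve (E) for $(M,N)$ with data $f+(\delta-N)(u-U_\pi)$, which tend to $f$ in $L^2_{\rm loc}$. By (15), $u=Sf$. ∎

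**Proof of the Corollary.** Let $P$ be the orthogonal projection onto $(\ker M)^\perp$, and let $\nu$ be the variation measure of $M$. Since $M\ge c_0P$ and $\pm(M(t)-M(s))\le\nu(I)P$,
$$M(s)\le e^{\nu(I)/c_0}M(t),\qquad M(t)\le e^{\nu(I)/c_0}M(s).$$
Young's inequality and (K) give $\operatorname{Re}N\ge c_1/2-C_1P$ for some $C_1>0$. Take $\sigma=\nu/c_0+\beta\,dt$ with $\beta=4C_1/c_0$, and $Z=\emptyset$. Then (H2) holds. For $\beta|I|\le1$, the left side of (H1) is at least
$$(1-e^{-\beta|I|})c_0P+c_1|I|-2C_1|I|P\ge c_1|I| .$$
Under the additional assumption, $\sigma$ has no atoms. We may replace $M'$ by $M'P$, and then $|M'x|\le c_0^{-1/2}m|x|_t$. So (iii) applies. ∎

## 5. Proof of Theorem B

The Osgood condition forces $\mu(0+)=0$. For $0<\ell\le1$, define the strong integral
$$\mathcal M_\ell=\frac1\ell\int_0^\ell\tau_s\mathcal M\tau_{-s}\,ds,$$
and define $\mathcal N_\ell$ in the same way. Then $\|\mathcal M_\ell-\mathcal M\|\le\mu(\ell)$. Moreover, $\mathcal M_\ell\partial\subseteq\partial\mathcal M_\ell-\mathcal M_\ell'$, where
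$$\mathcal M_\ell'=\frac{\tau_\ell\mathcal M\tau_{-\ell}-\mathcal M}{\ell},\qquad\|\mathcal M_\ell'\|\le\frac{\mu(\ell)}\ell .$$
Condition (2) is invariant under conjugation by translations, so it holds for $(\mathcal M_\ell,\mathcal N_\ell)$.

**Existence.** Theorem 0 gives solutions $u_\ell$ of the mollified problems with $\|u_\ell\|_\rho\le\|f\|_\rho/c$. The closed subspace $\mathcal A$ is translation invariant, hence invariant under $\partial^{-1}$. So $u_\ell$ satisfies the mollified version of (W). Now $\mathcal M_\ell\to\mathcal M$ in norm, $\mathcal N_\ell^*\to\mathcal N^*$ strongly, and $\mathcal A$ is weakly closed. Hence every weak limit point $u$ of $u_\ell$ satisfies $(u,f)\in\mathcal T$.

**Coercivity for all weak solutions.** Let $(u,f)\in\mathcal T$. Conjugate by multiplication with $e^{-\rho t}$, so that we work in unweighted $L^2$, keeping the same letters. The derivative becomes $\partial+\rho$. With $\mathcal K=\mathcal N+\rho\mathcal M$, condition (2) becomes
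$$-\langle\mathcal M\phi,\phi'\rangle+\langle\mathcal K\phi,\phi\rangle\ge c\|\phi\|^2\qquad(\phi\in H^1).\tag{16}$$

Let $0<h<1$ and $J=(1+h\partial)^{-1}$. The operator $(\partial+\rho)J$ is convolution with a finite measure, so it preserves $\mathcal A$. Applying it to (W) gives
$$\big(Ju,\ J(f-\mathcal Ku)-\partial J\mathcal Mu\big)\in\mathcal A .$$
Put $v=J^*Ju=(1-h^2\partial^2)^{-1}u$ and $z=z_h=hv'$, so that $u=v-hz'$. The monotonicity of $\mathcal A$ and (16) give
$$\langle f,v\rangle\ge\langle\mathcal Ku,v\rangle-\langle\mathcal Mu,v'\rangle\ge c\|v\|^2+\langle\mathcal K(u-v),v\rangle+\langle\mathcal Mz',z\rangle.\tag{17}$$

By the mollified version of (16),
$$\langle\mathcal M_\ell z',z\rangle=-\langle\mathcal M_\ell z,z'\rangle-\langle\mathcal M_\ell'z,z\rangle\ge-\Big(\|\mathcal K\|+\frac{\mu(\ell)}\ell\Big)\|z\|^2 .$$
Choose $\ell=h^2$. Since $\|z'\|\le\|u\|/h$,
$$|\langle(\mathcal M-\mathcal M_\ell)z',z\rangle|\le\mu(h^2)\big(\|u\|^2+h^{-2}\|z\|^2\big).$$
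Together these give
$$\langle\mathcal Mz',z\rangle\ge-\mu(h^2)\|u\|^2-\|\mathcal K\|\,\|z_h\|^2-2\,\frac{\mu(h^2)}{h^2}\|z_h\|^2.\tag{18}$$

The map $u\mapsto z_h$ has Fourier multiplier $ih\zeta/(1+h^2\zeta^2)$. So $z_h\to0$ as $h\to0$, and
$$\int_0^\infty\|z_h\|^2\,\frac{dh}h=\frac12\|u\|^2,\qquad\text{whereas}\qquad\int_0^1\frac{h^2}{\mu(h^2)}\,\frac{dh}h=\frac12\int_0^1\frac{ds}{\mu(s)}=\infty .$$
Hence $\mu(h^2)h^{-2}\|z_h\|^2\to0$ along some sequence $h\to0$. Since $v\to u$, (17) and (18) yield $\langle f,u\rangle\ge c\|u\|^2$.

Thus the linear relation $\mathcal T-c$ is monotone, and $\mathcal T$ is onto. By Minty's theorem, $\mathcal T-c$ is maximal monotone.

**Causality.** In the setting (1) we have $M\ge0$, so (16) persists for every weight $\nu\ge\rho$. The mollified coefficients satisfy (H) with $\sigma=2\rho\,dt$. By Theorem A(i) and (ii), their solution operators are causal and independent of $\nu$. By uniqueness, these operators converge weakly to $\mathcal T^{-1}$ in each $L^2_\nu$. Both properties pass to the limit. ∎

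## 6. Sharpness

We construct a wave packet that emerges from a point. Its profile comes from the next two lemmas. Identify $\mathbb R^4$ with $\mathbb C^2$, with the real inner product. Symmetric matrices below are only real-linear.

For $\xi\in(-1,1)$ write
$$\xi=\tanh s=\cos2\alpha,\qquad\eta=1-\xi^2,\qquad a=(\cos\alpha,\sin\alpha),$$
with $0<\alpha<\pi/2$. Then $\partial_s=\eta\partial_\xi$, $\partial_s\eta=-2\xi\eta$ and $\partial_s\alpha=-\frac12\sin2\alpha$. For small $\varepsilon>0$ put
$$\Lambda=\tfrac12+\Omega,\qquad\Omega=3i\varepsilon\operatorname{diag}(1,-1),\qquad W(\xi)=\eta^3e^{is/\varepsilon}a .$$
Extend $W$ by zero to $\mathbb R$. Primes denote $\partial_\xi$.

**Lemma 6.** *We have $W\in C^2(\mathbb R)$ and $\langle\Lambda W,W''\rangle=\langle W',(\Lambda-1)W'\rangle$.*

*Proof.* Differentiation gives
$$W'=\varepsilon^{-1}\eta^2e^{is/\varepsilon}b_1,\qquad b_1=ia+\varepsilon(\partial_sa-6\xi a),$$
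$$W''=\varepsilon^{-2}\eta\,e^{is/\varepsilon}b_2,\qquad b_2=ib_1+\varepsilon(\partial_sb_1-4\xi b_1).$$
The vectors $b_1,b_2$ are smooth functions of $(\alpha,\varepsilon)$ on $[0,\pi/2]\times[0,1]$. So $W$, $W'$ and $W''$ tend to zero at $\pm1$. Also
$$\langle\Lambda a,b_1\rangle=-3\varepsilon\xi+3\varepsilon\cos2\alpha=0,$$
so $\langle\Lambda W,W'\rangle=0$. Differentiate this identity. As $\Omega$ is skew, both sides of the asserted formula equal $-\frac12|W'|^2$. ∎

**Lemma 7.** *For small $\varepsilon$ there is a Lipschitz function $Q$ from $\mathbb R$ to the symmetric $4\times4$ matrices with*
$$-1\le Q\le1,\qquad0\le Q'\le3,\qquad(\xi-Q)W'=\Lambda W .$$

*Proof.* At $\varepsilon=0$ we have $b_1=ia$ and $b_2=-a$. So $b_1,b_2$ are uniformly independent over $\mathbb R$ for small $\varepsilon$. Let $\Sigma$ be the symmetric matrix with
$$\Sigma b_1=\Lambda a,\qquad\Sigma b_2=(\Lambda-1)b_1,$$
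whose compression to $\{b_1,b_2\}^\perp$ is zero. It exists and is unique, because Lemma 6 gives the compatibility condition $\langle\Lambda a,b_2\rangle=\langle b_1,(\Lambda-1)b_1\rangle$. It depends smoothly on $(\alpha,\varepsilon)$, up to $\alpha\in\{0,\pi/2\}$ and $\varepsilon=0$.

Put $Y=\varepsilon\eta\,e^{is/\varepsilon}\Sigma e^{-is/\varepsilon}$. Then $YW'=\Lambda W$ and $YW''=(\Lambda-1)W'$. Differentiating the first identity and subtracting the second gives
$$Y'W'=W'.\tag{19}$$
On the other hand, uniformly in $\xi$,
$$Y'=e^{is/\varepsilon}\big(i\Sigma_0-\Sigma_0i+O(\varepsilon)\big)e^{-is/\varepsilon},\qquad\Sigma_0=\Sigma|_{\varepsilon=0}.$$
Here $\Sigma_0a=ia/2$, $\Sigma_0(ia)=a/2$, and $\Sigma_0=0$ on $\{a,ia\}^\perp$. So $i\Sigma_0-\Sigma_0i$ has eigenvalues $-1,1,0,0$.

The eigenvalues of the symmetric matrix $1-Y'$ are therefore within $O(\varepsilon)$ of $2,0,1,1$. Since $W'\ne0$ on $(-1,1)$, (19) shows that one of them is exactly zero. Hence $0\le1-Y'\le3$ for small $\varepsilon$.

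Set $Q=\xi-Y$ on $(-1,1)$, and $Q=\pm1$ for $\pm\xi\ge1$. This function is continuous because $Y=O(\eta)$, and it has the stated properties. ∎

**Proof of Theorem C.** Choose $0<\beta\le1/3$ with $\beta\sup\mu\le1/2$. Because the Osgood condition fails, we can define $\ell(x)>0$ for $x>0$ by
$$\int_0^{\ell(x)}\frac{dr}{\mu(r)}=\beta x .$$
Then $\ell'=\beta\mu(\ell)\le1/2$ and $\ell(x)\le x/2$.

For $x>0$, let $\xi=(t-x)/\ell(x)$, and let $R(x)$ be the orthogonal matrix $e^{\Omega\log\ell(x)}$. Define
$$M(t,x)=1+\ell'(x)R(x)Q(\xi)R(x)^{-1},\qquad w(t,x)=\ell(x)^{1/2}R(x)W(\xi).$$
For $x\le0$ put $M=1$ and $w=0$.

By Lemma 7, $M$ is symmetric, nondecreasing in $t$, and lies between $\frac12$ and $\frac32$. Since $\mu$ is concave and nondecreasing,
$$\|M(t,x)-M(s,x)\|\le3\beta\mu(\ell)\min\{1,|t-s|/\ell\}\le\mu(|t-s|).$$

Put $u=\partial_tw=\ell^{-1/2}RW'$. By Lemma 7,
$$\partial_xw=-\ell^{-1/2}R\big(W'+\ell'(\xi W'-\Lambda W)\big)=-\ell^{-1/2}R(1+\ell'Q)W'=-Mu .$$
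Both $w$ and $u$ vanish unless $x>0$ and $|t-x|\le x/2$. So they vanish for $t\le0$, and $w(t,\cdot)\in C_c^1(\mathbb R)$ for every $t$.

For each $x>0$ we have $\int|u(t,x)|^2dt=\|W'\|_{L^2}^2$. Therefore
$$0<\|u\|_\rho^2\le\|W'\|_{L^2}^2\int_0^\infty e^{-\rho x}dx<\infty .$$
Finally, $w=\partial^{-1}u$ and $\partial_xw=-Mu$. This is (W) with $f=0$ and $N=0$. ∎

**Example 8 (the exponent 2 in Theorem A(iii) is optimal).** Let $H=\mathbb R^2$, $N=0$, and
$$A=\{((x,0),(0,y)):x,y\in\mathbb R\},\qquad M=\begin{pmatrix}1&k\\k&1\end{pmatrix}.$$
Choose $k$ absolutely continuous with $|k|\le1/2$, such that $k'\in L^p(\mathbb R)$ for all $1\le p<2$ but $k'$ is square integrable on no interval. For instance, take for $k'$ a small multiple of $\sum2^{-n}|t-q_n|^{-1/2}1_{|t-q_n|<1}$, where $(q_n)$ enumerates $\mathbb Q$.

By the Corollary, (H) holds. But if $(u,f)\in\partial M+A$, then $u=(x,0)$ with $x,kx\in H^1_{\rm loc}$, which forces $x=0$. The first component of $f$ then vanishes, so $\overline{\partial M+A}$ is not surjective. Below square integrability of $M'$, the solution concept of [1, 2] therefore has to be extended, as it is in Theorem A.
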